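# Uncoloured CFI graphs via a Gauss sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Flum and Liu proved that the original Cai–Fürer–Immerman graphs keep their essential properties when their colours are erased. They prove non-isomorphism and polynomial-time separability by reconstructing the gadgets from the bare graph. We show that no reconstruction is needed. The number of vertex sets that induce an even number of edges has a closed form which reveals the twist, and this number is computable in polynomial time. We also give short proofs of the exact tree-width threshold for counting logic, the first-order definability of the colours, and the description of the automorphisms.

## 1. The theorem and previous work

Throughout, $G$ is a finite, simple, connected graph with at least two vertices. The *gadget* of $u\in V(G)$ consists of:

- two *link vertices* $\ell(u,v,0)$ and $\ell(u,v,1)$, called *twins*, for each neighbour $v$ of $u$;
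- a *middle vertex* for each even-weight vector $a\in\mathbb F_2^{N(u)}$, adjacent to $\ell(u,v,a_v)$ for all $v\in N(u)$.

The graph $Y(G)$ is the disjoint union of the gadgets together with the *bridges* $\ell(u,v,i)\,\ell(v,u,i)$, for $uv\in E(G)$ and $i\in\mathbb F_2$. In $\tilde Y(G)$, the two bridges of one edge $uv$ are replaced by $\ell(u,v,i)\,\ell(v,u,i+1)$.

The coloured graphs $X(G)$ and $\tilde X(G)$ of Cai, Fürer and Immerman [1] have, in addition, one colour for each twin pair and one for the middle vertices of each gadget. We write $C^k$ for first-order logic with counting quantifiers and $k$ variables.

The main result of Chen, Flum and Liu [2] is the following.

**Theorem 1.**

- **(a)** $Y(G)\not\cong\tilde Y(G)$ for every $G$.
- **(b)** For every $G$ and $k\ge1$, the graphs $Y(G)$ and $\tilde Y(G)$ satisfy the same $C^k$-sentences if and only if $\operatorname{tw}(G)\ge k$.
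- **(c)** There is a polynomial-time algorithm that accepts every graph isomorphic to some $Y(G)$ and rejects every graph isomorphic to some $\tilde Y(G)$. The algorithm is not given $G$.

For cubic expanders $G$, this gives uncoloured cubic graphs on $O(k)$ vertices that polynomial time separates and $C^k$ does not.

The same paper proves two structural results. For $\sigma\in\operatorname{Aut}(G)$, let $\tau_\sigma$ be the automorphism of $Y(G)$ that renames all indices by $\sigma$.

**Theorem 2.**

- **(a)** One first-order formula $\varphi(x,y)$ defines "$x$ and $y$ have the same colour" in $Y(G)$ and $\tilde Y(G)$ for every $G$ of minimum degree at least 3.
- **(b)** If $G$ has a vertex of degree at least 3, then every automorphism of $Y(G)$ is uniquely of the form $f\circ\tau_\sigma$ with $f\in\operatorname{Aut}(X(G))$ and $\sigma\in\operatorname{Aut}(G)$.

### Previous proofs

To my knowledge, [2] contains the only previous proof of Theorem 1 in this generality. For (a) and (c), it recognises the gadgets of degree at least 3 through short cycles and identifies their twins. It then propagates this information through the gadgets of degree 1 and 2, relabels each gadget, and counts twists. Paths and cycles are treated separately.

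The lower bound in (b) goes back to [1] and to Dawar and Richerby [3]. In [2] it is proved by converting a strategy in the cops-and-robber game into one in the bijective pebble game. The upper bound in [2] adapts Roberson's homomorphism count [11] and applies a theorem of Dvořák [5].

For the variant of the construction without link vertices [8, 11], the analogues of (a) and (b) follow from Roberson [11], Neuen [10] and [5]. These arguments do not give (c). Derksen [4] separates the original pair by a rank computation over $\mathbb F_2$, but he keeps two colours, which mark the middle and link vertices. Another colourless variant, over restricted base graphs, is analysed in [7].

### What is new

The main new ingredient is the identity in Proposition 4. It proves Theorem 1(a) at once and Theorem 1(c) in a few more lines. **The proof uses no classification of automorphisms, and the algorithm never locates a gadget, a twin pair or a middle vertex.** One calculation covers all base graphs, including those with vertices of degree 1 or 2.

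Our proof of Theorem 1(b) rests on the known ideas credited above. It is shorter because a single induction on formulas replaces both games, and because the change of base graph in Section 2 reduces the homomorphism count to one kind of equation.

Theorem 2 is not needed for Theorem 1, and we prove it separately in Section 5. We do not treat the side results of [2] on isolated gadgets and on logic without counting. The only theorem used without proof is the Seymour–Thomas characterisation of tree-width [12], on which [2] also relies.

## 2. One kind of vertex

Let $H$ be a connected graph with at least two vertices. For $u\in V(H)$, let $A_u\subseteq\mathbb F_2^{N(u)}$ be the space of even-weight vectors. Call $F_u=\{u\}\times A_u$ the *fibre* over $u$.

For $t\in\mathbb F_2^{E(H)}$, define a graph $Z_t$ on the union of the fibres by
$$
(u,a)\sim(v,b)\iff uv\in E(H)\ \text{ and }\ a_v+b_u=t_{uv}.
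$$
This is the construction of [8, 11]. Put $|t|=\sum_e t_e\in\mathbb F_2$. We write $Z_e$ when $t$ is the indicator vector of the edge $e$.

The original construction is a special case. Let $G_2$ arise from $G$ by replacing each edge $uv$ with a path $u,w_{uv},w_{vu},v$, and take $H=G_2$. The fibre over $u\in V(G)$ is the set of middle vertices of $u$. The fibre over $w_{uv}$ consists of the vectors $00$ and $11$, which we identify with $\ell(u,v,0)$ and $\ell(u,v,1)$. Comparing the definitions gives
$$
Y(G)=Z_0,\qquad \tilde Y(G)=Z_e\quad\text{with } e=w_{uv}w_{vu},
\tag{1}
$$
where $uv$ is the twisted edge. The colour classes are exactly the fibres.

We need the standard way of moving a twist [1].

**Lemma 3.** Let $C\subseteq V(H)$ induce a connected subgraph, and let the edges $e$ and $e'$ each have an end in $C$. Then there is an isomorphism $Z_e\to Z_{e'}$ that maps every fibre to itself and fixes $F_u$ pointwise for all $u\notin C$.

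*Proof.* If $v,w$ are distinct neighbours of $u$, then flipping the coordinates $v$ and $w$ throughout $F_u$ is an isomorphism $Z_{uv}\to Z_{uw}$. Compose such maps along a path in $C$ from an end of $e$ to an end of $e'$. ∎

In particular, the isomorphism type of $Z_e$ does not depend on $e$.

## 3. The Gauss sum: proof of Theorem 1(a) and (c)

For a graph $Z$ and $S\subseteq V(Z)$, let $q(S)$ be the number of edges with both ends in $S$, taken modulo 2. Define
$$
\operatorname{bias}(Z)=\mathbb E_S\,(-1)^{q(S)},
$$
where $S$ is a uniformly random subset of $V(Z)$. This is an isomorphism invariant of the uncoloured graph.

**Proposition 4.** Let $H$ have $n$ vertices and $m$ edges. Put $\delta=1$ if $H$ is bipartite and $\delta=0$ otherwise. Then
$$
\boxed{\ \operatorname{bias}(Z_t)=2^{-n}\bigl(1+2\delta+(-1)^{m+|t|}\bigr).\ }
\tag{2}
$$

*Proof.* For each $u\in V(H)$, put
$$
(p_u,s^u)=\sum_{(u,a)\in S}(1,a)\ \in\ \mathbb F_2\times A_u .
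$$
The vectors $(1,a)$ span $\mathbb F_2\times A_u$, so this pair is uniformly distributed. The pairs for different $u$ are independent.

For $uv\in E(H)$, the indicator of $(u,a)\sim(v,b)$ is $1+t_{uv}+a_v+b_u$ modulo 2. Summing over the pairs in $S$ gives
$$
q(S)=\sum_{uv\in E(H)}(1+t_{uv})\,p_up_v\;+\;\sum_{u\in V(H)}\ \sum_{v\in N(u)}p_v\,s^u_v .
\tag{3}
$$

Fix $p$ and average over the vectors $s^u$. The linear form $s\mapsto\sum_{v\in N(u)}p_vs_v$ vanishes on $A_u$ exactly when $p$ is constant on $N(u)$. Otherwise it takes both values equally often. Hence $p$ contributes nothing unless it is constant on every neighbourhood, and in that case only the first sum in (3) remains.

Such a $p$ agrees at the two ends of every walk of even length. As $H$ is connected, the possibilities are $p=0$, $p=1$ and, if $H$ is bipartite, the indicators of the two sides. Each has probability $2^{-n}$. The first sum in (3) equals $m+|t|$ for $p=1$ and vanishes in the other cases. ∎

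**Proof of Theorem 1(a).** By (1) and (2), the graphs $Y(G)$ and $\tilde Y(G)$ have different biases. ∎

For example, let $G$ be a single edge, so that $n=4$, $m=3$ and $\delta=1$. Then $Y(G)$ consists of paths of lengths 1 and 3 and has bias $\frac12\cdot\frac14=\frac2{16}$. The graph $\tilde Y(G)$ consists of two paths of length 2 and has bias $\frac12\cdot\frac12=\frac4{16}$.

It is well known that the bias is easy to compute [6, 9]. We include the proof.

**Lemma 5.** The bias of an $N$-vertex graph can be computed with $O(N^3)$ operations over $\mathbb F_2$.

*Proof.* In the indicator variables of $S$, the function $q$ is a multilinear polynomial of degree at most 2. We compute $\mathbb E(-1)^q$ for any such polynomial.

If $q$ is constant, the answer is $(-1)^q$. If $q$ is affine and nonconstant, the answer is 0. Otherwise $q$ contains a monomial $xy$, and
$$
q=xy+xL+yM+R=(x+M)(y+L)+(LM+R),
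$$
where $L,M,R$ involve neither $x$ nor $y$, and $L,M$ are affine. Averaging over $x$ and $y$ gives
$$
\mathbb E(-1)^q=\tfrac12\,\mathbb E(-1)^{LM+R}.
$$
Expand $LM+R$ using $z^2=z$, and repeat. Each step removes two variables and costs $O(N^2)$ operations. ∎

**Proof of Theorem 1(c).** Let the input $Z$ be isomorphic to $Y(G)$ or $\tilde Y(G)$, and let $H=G_2$. The algorithm accepts exactly when
$$
\operatorname{bias}(Z)=2^{-n}\bigl(1+2\delta+(-1)^m\bigr).
$$
This is correct by (2), and Lemma 5 computes the left side. It remains to compute $n$, $m$ and $\delta$.

*The numbers $n$ and $m$ come from the degree sequence.* A vertex of degree $d$ in $G$ contributes a fixed multiset $D_d$ to the degrees of $Z$. Here $D_1=\{1,1,2\}$. For $d\ge2$, the multiset $D_d$ consists of $2^{d-1}$ copies of $d$ and $2d$ copies of $2^{d-2}+1$. In every case $\min D_d=d$.

Starting from the multiset of degrees of $Z$, repeatedly record its minimum $d$ and delete $D_d$. This lists the degrees of $G$. It therefore gives $n=|V(G)|+2|E(G)|$ and $m=3|E(G)|$, and it tells us whether $H$ is an odd cycle.

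*The bit $\delta$ comes from a bipartiteness test.* If $H$ is an odd cycle, then $\delta=0$. Otherwise $H$ is bipartite if and only if $Z$ is. Indeed, a bipartition of $H$ pulls back to $Z$. Conversely, if $H$ properly contains an odd cycle, Lemma 3 lets us assume that no edge of this cycle is twisted. The vertices $(u,0)$ over it then form an odd cycle in $Z$. ∎

## 4. Counting logic: proof of Theorem 1(b)

We have $\operatorname{tw}(G_2)=\operatorname{tw}(G)$. In one direction, $G$ is a minor of $G_2$. In the other, a subdivided tree is a tree, and when the width is at least 2, a vertex $w$ subdividing $uv$ fits into a new bag $\{u,v,w\}$.

By (1), it therefore suffices to show, for arbitrary $H$, that $Z_0$ and $Z_e$ are $C^k$-equivalent exactly when $\operatorname{tw}(H)\ge k$.

### 4.1. Tree-width at least $k$

Seymour and Thomas [12] proved that a graph $H$ with $\operatorname{tw}(H)\ge k$ has a *haven* of order $k+1$. This assigns to each $U\subseteq V(H)$ with $|U|\le k$ the nonempty vertex set $\beta(U)$ of a component of $H-U$, in such a way that
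$$
U\subseteq U'\ \Longrightarrow\ \beta(U')\subseteq\beta(U).
$$

All the graphs $Z_t$ have the same vertex set, so we can use the same assignment in each of them.

**Claim.** Let $\psi\in C^k$ and $|U|\le k$. Let $\alpha$ assign to the free variables of $\psi$ vertices in fibres over $U$. If the edge $e$ has an end in $\beta(U)$, then
$$
Z_0\models\psi[\alpha]\iff Z_e\models\psi[\alpha].
$$

*Proof.* We use induction on $\psi$. The two graphs agree on the fibres over $U$, because $e$ has an end outside $U$. This settles atomic formulas, and Boolean combinations are immediate.

Let $\psi=\exists^{\ge r}y\,\chi$. Shrink $U$ to the set of base vertices actually used by $\alpha$; this can only enlarge $\beta(U)$. Since $y$ is not free in $\psi$, we now have $|U|\le k-1$.

Fix $u\in V(H)$, and choose an edge $e'$ with an end in $\beta(U\cup\{u\})\subseteq\beta(U)$. By induction, the same vertices $y\in F_u$ satisfy $\chi$ in $Z_0$ and in $Z_{e'}$. Lemma 3 with $C=\beta(U)$ gives an isomorphism $Z_{e'}\to Z_e$ that fixes the values of $\alpha$ and maps $F_u$ to itself. So $F_u$ contains equally many witnesses in $Z_0$ and in $Z_e$. Summing over $u$ completes the induction. ∎

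Taking $U=\varnothing$ shows that $Z_0$ and $Z_e$ satisfy the same $C^k$-sentences. The proof is unchanged if the fibres are coloured.

### 4.2. Tree-width less than $k$

We first show, following Roberson [11], that
$$
\hom(H,Z_0)>\hom(H,Z_e),
\tag{4}
$$
where $\hom$ counts homomorphisms. A homomorphism $H\to Z_t$ is the same as a homomorphism $h:H\to H$ together with vectors $a^u\in A_{h(u)}$ satisfying
$$
a^u_{h(v)}+a^v_{h(u)}=t_{h(u)h(v)}\qquad(uv\in E(H)).
$$
For fixed $h$, this is a linear system in which only the right side depends on $t$. So it has at least as many solutions for $t=0$ as for any other $t$. For $h=\mathrm{id}$, adding all the equations gives $0=|t|$. That system is thus unsolvable for $Z_e$, while it has the zero solution for $Z_0$. This proves (4).

It remains to see that $C^k$ determines $\hom(H,\cdot)$ when $\operatorname{tw}(H)<k$. This is the easy half of Dvořák's theorem [5], and we recall the argument.

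Restrict attention to graphs with $|V(Z_0)|$ vertices. Call an integer-valued function of a graph and some vertex variables *definable* if it has finitely many values and each statement "the value is $j$" is expressible in $C^k$. Products of definable functions are definable. If $c$ is definable, then so is $\sum_y c$, because this sum is determined by how many $y$ give each value of $c$.

Take a rooted tree decomposition of $H$ with bags $B_s$ of size at most $k$ and an empty root bag. Going down from the root, assign to each $u\in V(H)$ one of the $k$ variables, written $x_u$, so that vertices in the same bag get different variables. Going up, define
$$
c_s=\prod_{uv\in E(H[B_s])}[x_u\sim x_v]\ \cdot\prod_{r\text{ child of }s}\ \ \sum_{(x_w\,:\,w\in B_r\setminus B_s)}c_r .
$$
Every $c_s$ is definable. It counts the extensions of a given map on $B_s$ to a homomorphism from the subgraph induced by the bags at or below $s$. At the root it equals $\hom(H,\cdot)$. By (4), some $C^k$-sentence therefore separates $Z_0$ from $Z_e$.

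This completes the proof of Theorem 1. ∎

## 5. Recovering the colours: proof of Theorem 2

Call the gadget of $u$ *large* if $\deg u\ge3$.

**Lemma 6.** An edge of $Y(G)$ or $\tilde Y(G)$ lies on a 6-cycle if and only if it lies inside a large gadget.

*Proof.* A cycle through a bridge uses at least two bridges. Between consecutive bridges it joins distinct link vertices of one gadget, which takes at least two steps. A 6-cycle through a bridge would therefore consist of two bridges between the same two gadgets and two paths of length 2 between twins. But twins have no common neighbour. So every 6-cycle lies inside a gadget, and this gadget is large because the other gadgets are forests.

Conversely, let $a$ be a middle vertex of $u$, and let $v,w,z$ be distinct neighbours of $u$. Write $\mathbf 1_v$ for the unit vector at $v$. The edge from $a$ to $\ell(u,v,a_v)$ lies on the 6-cycle
$$
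a,\quad \ell(u,v,a_v),\quad a+\mathbf 1_w+\mathbf 1_z,\quad \ell(u,z,a_z+1),\quad a+\mathbf 1_v+\mathbf 1_z,\quad \ell(u,w,a_w).\qquad ∎
$$

**Proof of Theorem 2(a).** Let $M(x)$ say that every edge at $x$ lies on a 6-cycle. Let $W_j(x,y)$ say that there is a walk of length $j$ from $x$ to $y$ in which every edge lies on a 6-cycle. These are first-order statements. Put
$$
\varphi(x,y):=\ x=y\ \vee\ \bigl(W_4(x,y)\wedge(M(x)\vee\neg W_2(x,y))\bigr).
$$
We show, for arbitrary $G$, that *if $x$ lies in a large gadget, then $\varphi(x,\cdot)$ defines the fibre of $x$.*

By Lemma 6, $M(x)$ holds exactly when $x$ is a middle vertex. The walks in $W_2$ and $W_4$ stay inside the gadget, so they join middle vertices to middle vertices and link vertices to link vertices.

Any two coordinates of an even-weight vector of length at least 3 can be prescribed freely. Hence two distinct link vertices of the gadget satisfy $W_2$ exactly when they are not twins. It follows that twins satisfy $W_4$, by passing through a link vertex of another pair. Any two middle vertices $a,b$ also satisfy $W_4$, by passing through $\ell(u,v,a_v)$ and $\ell(u,w,b_w)$ with $v\ne w$. This proves the assertion. ∎

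**Proof of Theorem 2(b).** Let $g\in\operatorname{Aut}(Y(G))$ and $H=G_2$. Call a fibre *good* if its image under $g$ is a fibre. The vertices of large gadgets are exactly those on 6-cycles, and $g$ preserves $\varphi$. So all fibres in large gadgets are good.

A fibre $F_w$ has size 2 exactly when $w$ has degree 2 in $H$. In that case its neighbourhood is $N(F_w)=F_v\cup F_{v'}$, where $v,v'$ are the neighbours of $w$. Thus, if $F_w$ and $F_v$ are good, then
$$
g(F_{v'})=N(g(F_w))\setminus g(F_v)
$$
is a fibre too. Following shortest paths in $H$ from the nonempty set $B$ of vertices of degree at least 3, we find that every fibre is good.

Two fibres are joined by an edge exactly when their base vertices are adjacent, so $g$ induces an automorphism of $H$. This automorphism preserves $V(G)$, which is the set of vertices whose distance from $B$ is divisible by 3. It therefore comes from a unique $\sigma\in\operatorname{Aut}(G)$. For this $\sigma$, and for no other, $g\circ\tau_\sigma^{-1}$ maps every fibre to itself, that is, belongs to $\operatorname{Aut}(X(G))$. ∎

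## References

1. J.-Y. Cai, M. Fürer and N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12 (1992), 389–410.
2. Y. Chen, J. Flum and M. Liu. Some remarks on the uncolored versions of the original CFI-graphs. arXiv:2507.01459 (2025).
3. A. Dawar and D. Richerby. The power of counting logics on restricted classes of finite structures. *CSL 2007*.
4. H. Derksen. The graph isomorphism problem and approximate categories. arXiv:1012.2081.
5. Z. Dvořák. On recognizing graphs by numbers of homomorphisms. *J. Graph Theory* 64 (2010), 330–342.
6. A. Ehrenfeucht and M. Karpinski. The computational complexity of (XOR, AND)-counting problems. Technical report, ICSI Berkeley, 1990.
7. F. Fuhlbrück, J. Köbler, I. Ponomarenko and O. Verbitsky. The Weisfeiler-Leman algorithm and recognition of graph properties. arXiv:2005.08887.
8. M. Fürer. Weisfeiler-Lehman refinement requires at least a linear number of iterations. *ICALP 2001*.
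9. L. A. Goldberg, M. Grohe, M. Jerrum and M. Thurley. A complexity dichotomy for partition functions with mixed signs. *SIAM J. Comput.* 39 (2010), 3336–3402.
10. D. Neuen. Homomorphism-distinguishing closedness for graphs of bounded tree-width. arXiv:2304.07011.
11. D. E. Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321.
12. P. D. Seymour and R. Thomas. Graph searching and a min-max theorem for tree-width. *J. Combin. Theory Ser. B* 58 (1993), 22–33.
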